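# The sharp vanishing viscosity rate for Hamilton–Jacobi equations with state constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optimal rate at which the state-constraint solution of $u^\varepsilon+|Du^\varepsilon|^p-\varepsilon\Delta u^\varepsilon=f$ converges as $\varepsilon\to0$, for every $p>1$, every dimension and all Lipschitz data. This settles a problem left open by Han–Tu and by Dutta–Nguyen–Tu. The optimal exponent is always larger than $1/2$. For $p\le2$, $n\ge2$ and $C^1$ data we also compute the leading error term at every point.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded connected $C^2$ domain. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Let $p>1$ and $q=p/(p-1)$, and let $f$ be Lipschitz on $\overline\Omega$.

We write $u^\varepsilon$ for the state-constraint (maximal) solution of Lasry and Lions [LL] to
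$$u^\varepsilon+|Du^\varepsilon|^p-\varepsilon\Delta u^\varepsilon=f\quad\text{in }\Omega. \tag{1.1}$$
Any other positive discount factor reduces to this one by dilation. The inviscid state-constraint solution [So, CL] is
$$u(x)=\min_\gamma J(\gamma),\qquad J(\gamma)=\int_0^\infty e^{-t}\big(L(\dot\gamma)+f(\gamma)\big)dt,\qquad L(v)=(p-1)p^{-q}|v|^q .$$
The minimum is over absolutely continuous paths in $\overline\Omega$ starting at $x$. Let $\mathcal O(x)$ be the set of minimizers.

### Previous results

Han and Tu [HT] treated $p\le2$, and Dutta, Nguyen and Tu [DNT] treated $p>2$. They proved $u^\varepsilon-u\ge-C\sqrt\varepsilon$ for Lipschitz $f$. They proved the upper bound $C\sqrt\varepsilon$, with a boundary-layer term when $p\le2$, **only when $f$ equals its minimum on all of $\partial\Omega$**.

They also obtained better one-sided rates for smaller classes of data. For example, [DNT] gives $O(\varepsilon^{p/(2p-2)})$ for nonnegative, compactly supported, semiconcave $f$. The introduction of [DNT] states that both of its upper estimates remain open for general Lipschitz data. The difficulty is that optimal paths can touch the boundary and re-enter the domain.

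For evolution problems without boundary, rates better than $\sqrt\varepsilon$ are due to Chaintron–Daudin [CD] and Cirant–Goffi [CG]. Those results rest on semiconcavity estimates.

### New results

Define
$$\beta=\begin{cases}\dfrac23,& n\ge2\text{ and }p\le2,\\[2mm] \dfrac p{2p-1},& n=1\text{ or }p\ge2,\end{cases}
\qquad
B_\varepsilon(s)=\begin{cases}\varepsilon(\varepsilon/s)^{\frac{2-p}{p-1}},&p<2,\\ \varepsilon\log_+(\varepsilon/s),&p=2,\\ 0,&p>2.\end{cases}$$

**Theorem 1 (rate).** There are $C,\varepsilon_0>0$, depending only on $\Omega$, $p$ and $\|f\|_{W^{1,\infty}}$, such that for $0<\varepsilon\le\varepsilon_0$ and $x\in\Omega$,
$$-C\varepsilon^{p/(2p-1)}\le u^\varepsilon(x)-u(x)\le C\varepsilon^\beta+CB_\varepsilon(d(x)).$$

The term $B_\varepsilon$ accounts for the blow-up of $u^\varepsilon$ when $p\le 2$. It is at most $\varepsilon$ where $d\ge\varepsilon$.

When $f\in C^1(\overline\Omega)$, each optimal path has a bounded Lagrange multiplier $\mu_\gamma\ge0$ (Lemma 2.3). It vanishes when the path is inside $\Omega$. When the path is on $\partial\Omega$, it equals $Df\cdot Dd+DL(\dot\gamma)\cdot D^2d\,\dot\gamma$.

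Put $\sigma=p^{-1}(f-u)^{(2-p)/p}$, with $\sigma\equiv1/2$ if $p=2$. Let $-a_1=-2.338\ldots$ be the first zero of the Airy function $\mathrm{Ai}$.

**Theorem 2 (leading term).** Let $n\ge2$, $1<p\le2$ and $f\in C^1(\overline\Omega)$. For every $x\in\Omega$,
$$\lim_{\varepsilon\to0}\frac{u^\varepsilon(x)-u(x)}{\varepsilon^{2/3}}=a_1\min_{\gamma\in\mathcal O(x)}\mathcal A(\gamma),\qquad \mathcal A(\gamma)=\int_0^\infty e^{-t}\big(2\sigma(\gamma)\mu_\gamma^2\big)^{1/3}dt .$$

No uniqueness or nondegeneracy of optimal paths is assumed.

**Theorem 3 (sharpness).** For every $\Omega$ and every $p>1$ there are a linear function $f$ and a point $x\in\Omega$ such that
$$\liminf_{\varepsilon\to0}\varepsilon^{-\beta}\big(u^\varepsilon(x)-u(x)\big)>0.$$

Thus the first upper estimate of [DNT] holds for all Lipschitz data, with a better exponent, while the second fails even for linear data. We do not compute the leading coefficient when $p>2$ or $n=1$. We also do not claim that the lower estimate in Theorem 1 is separately optimal.

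### Method

In her work on ergodic mean field games, Sardarli [Sa] pairs a Lasry–Lions solution with the invariant density of its singular drift. This density has finite negative moments of the distance to the boundary, so one can integrate by parts against it without boundary terms. We apply this idea with three densities.

1. The square of the first Dirichlet eigenfunction of a ball solves her quadratic system with zero cost. We use it as a mollifier.
2. For $p=2$, the invariant density associated with (1.1) is proportional to $e^{-2u^\varepsilon/\varepsilon}$. A tilted version with a variable exponent gives the lower bound, in the spirit of Agmon's weighted estimates [Ag].
3. The density $\mathrm{Ai}(y-a_1)^2$ corresponds to the half-line with linear cost. We transport approximations of it along an optimal path.

A term analogous to $\mathcal A$ is classical for the linear heat kernel outside a smooth convex obstacle, going back to Buslaev; see Hsu [H].

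## 2. Preliminaries

Throughout, $\varepsilon$ is small and
$$\delta=\varepsilon^{p/(2p-1)},\qquad \ell=\varepsilon^\beta,\qquad\text{so that}\quad \varepsilon=\delta^{1+1/q}\le\delta\le\ell .$$
Let $\pi$ be the nearest-point projection onto $\partial\Omega$, defined near $\partial\Omega$. Let $N$ be a $C^1$ vector field with $|N|\le1$ and $N=Dd$ near $\partial\Omega$. The intrinsic and Euclidean distances on $\overline\Omega$ are comparable, and their ratio tends to $1$ at short range.

We use the following standard facts.

**(F1)** [LL] The function $u^\varepsilon$ belongs to $W^{3,r}_{\rm loc}(\Omega)$ for all $r<\infty$. It is continuous on $\overline\Omega$ if $p>2$. As $d\to0$, it is asymptotic to $\varepsilon\log(1/d)$ if $p=2$, and to a positive multiple of $d^{-(2-p)/(p-1)}$ if $p<2$. For $\phi\in C^2(\overline\Omega)$, every minimum point of $u^\varepsilon-\phi$ is interior. Hence, for any constant $e$,
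$$\phi+|D\phi|^p-\varepsilon\Delta\phi\le f+e\quad\Longrightarrow\quad u^\varepsilon\ge\phi-e. \tag{2.1}$$

**(F2)** [So, CL] The function $u$ is Lipschitz and $|Du|^p=f-u\le\operatorname{osc}f$ a.e. The dynamic programming principle holds, and minimizers exist by the direct method.

The next estimate is of a known type [LL, HT]. We include the proof.

**Lemma 2.1.** $|Du^\varepsilon|\le C\big(1+(\varepsilon/d)^{1/(p-1)}\big)$ in $\Omega$.

*Proof.* Put $w=u^\varepsilon$ and $z=|Dw|^2$. By (2.1), $w\ge\min f$, so $\varepsilon\Delta w\ge z^{p/2}-\operatorname{osc}f$. Differentiating (1.1) gives
$$\varepsilon\Delta z=2\varepsilon|D^2w|^2+2z-2Dw\cdot Df+p|Dw|^{p-2}Dw\cdot Dz .$$
Thus $\varepsilon^2\Delta z+p\varepsilon z^{(p-1)/2}|Dz|\ge cz^p$ a.e. where $z\ge C$.

Fix $x$ and let $R=d(x)/2$. On $B_R(x)$ put $\rho(y)=(R^2-|y-x|^2)/R$ and $\bar z=K(1+(\varepsilon/\rho)^{2/(p-1)})$. Then
$$\varepsilon|D\bar z|\le C\bar z(\bar z/K)^{(p-1)/2},\qquad \varepsilon^2\Delta\bar z\le C\bar z(\bar z/K)^{p-1}.$$
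At a positive maximum of $z-\bar z$, Bony's maximum principle would give $c\le CK^{-(p-1)/2}$. So $z(x)\le\bar z(x)$ when $K$ is large. ∎

Extend $f$ to a compactly supported Lipschitz function on $\mathbb R^n$, of class $C^1$ if $f\in C^1(\overline\Omega)$.

**Lemma 2.2.** The function $u$ has a compactly supported Lipschitz extension $\tilde u$ such that, for some $K$,
$$\tilde u+|D\tilde u|^p\le\tilde f:=f+K\min\{\operatorname{dist}(\cdot,\Omega),1\}\quad\text{a.e. in }\mathbb R^n .$$

*Proof.* By (F2), the local Lipschitz constant of $u$ at $y\in\overline\Omega$ is at most $(f-u)(y)^{1/p}$. Near $\overline\Omega$, the projection $\Pi$ onto $\overline\Omega$ has local Lipschitz constant at most $1+C\operatorname{dist}(\cdot,\Omega)$. Multiply $u\circ\Pi$ by a cutoff equal to $1$ near $\overline\Omega$, and take $K$ large. ∎

For an optimal path $\gamma$, write $Z=\{t:\gamma(t)\in\partial\Omega\}$ and $P=DL(\dot\gamma)=p^{1-q}|\dot\gamma|^{q-2}\dot\gamma$. The next proof is an exact penalization argument; compare [CCC].

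**Lemma 2.3.** (a) Optimal paths satisfy $|\dot\gamma|=p\,(f-u)(\gamma)^{1/q}$ a.e.

(b) If $f\in C^1(\overline\Omega)$, then $P$ is Lipschitz, $\gamma$ is $C^1$, and
$$\dot P=P+Df(\gamma)-\mu_\gamma N(\gamma),\qquad 0\le\mu_\gamma\le K\mathbf 1_Z. \tag{2.2}$$
Moreover $\mu_\gamma=\Lambda_\gamma\mathbf 1_Z$ a.e., where $\Lambda_\gamma=Df(\gamma)\cdot N(\gamma)+P\cdot DN(\gamma)\dot\gamma$. If $N(\gamma(0))=0$, then
$$\int_{Z^c}e^{-t}\Lambda_\gamma\,dt=0. \tag{2.3}$$

*Proof.* Along any absolutely continuous path $\eta$ in $\mathbb R^n$, Lemma 2.2 and Young's inequality give
$$-\tfrac d{dt}\tilde u(\eta)\le(\tilde f-\tilde u)^{1/p}|\dot\eta|\le\tilde f-\tilde u+L(\dot\eta).$$
Hence $\tilde u(\eta(0))\le\int e^{-t}(L(\dot\eta)+\tilde f(\eta))\,dt$, with equality for $\eta=\gamma$. Equality in Young's inequality is (a).

In particular, $\gamma$ is an unconstrained minimizer for $\tilde f$. So for $\phi\in C_c^\infty((0,\infty);\mathbb R^n)$,
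$$\int e^{-t}(P\cdot\dot\phi+Df\cdot\phi)\,dt\ge-K\int_Ze^{-t}(\phi\cdot N)_-\,dt .$$
Applying this to $\pm\phi$ shows that the left side equals $\int e^{-t}\mu_\gamma N\cdot\phi\,dt$ with $0\le\mu_\gamma\le K\mathbf 1_Z$. This is (2.2). Since $DL$ is a homeomorphism, $\gamma$ is $C^1$.

By (2.2), $\frac d{dt}(e^{-t}P\cdot N)=e^{-t}(\Lambda_\gamma-\mu_\gamma)$. On $Z\setminus\{0\}$ the path is tangent to $\partial\Omega$, so $P\cdot N=0$ there. The derivative therefore vanishes a.e. on $Z$, which gives $\mu_\gamma=\Lambda_\gamma\mathbf 1_Z$. Integration over $(0,\infty)$ gives (2.3). ∎

## 3. The upper bound in Theorem 1

Write $w=u^\varepsilon$. We first find a $C^1$ function $U$ on $\{d>2\ell\}$ with
$$|DU|\le C,\qquad |U-w|\le C\ell,\qquad U+|DU|^p\le f+C\ell. \tag{3.1}$$

**The case $n\ge2$.** Let $\varphi_1$ be the $L^2$-normalized first Dirichlet eigenfunction of $B_1$. Put $\varrho=\varphi_1^2$, extended by zero, and $S=D\log\varrho$. Then
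$$\int S\varrho=0,\qquad \int|S|^2\varrho=4\int|D\varphi_1|^2<\infty. \tag{3.2}$$
Write $\langle\cdot\rangle$ for the average of values at $x+\ell z$ against $\varrho(z)dz$, and set $U(x)=\langle w\rangle$. Lemma 2.1 gives $|Dw|\le C$ on $B_\ell(x)$. This proves the first two bounds in (3.1).

Let $r=\max\{2,p\}$, with conjugate exponent $r'=\min\{2,q\}$. For $\xi,\eta$ in a fixed bounded set,
$$|\xi|^p\ge|\eta|^p+p|\eta|^{p-2}\eta\cdot(\xi-\eta)+c|\xi-\eta|^r .$$
Therefore
$$\langle|Dw|^p\rangle\ge|DU(x)|^p+c\langle|Dw-DU(x)|^r\rangle .$$
The last term absorbs the viscosity. Indeed, integration by parts, (3.2) and Young's inequality give
$$\varepsilon\langle\Delta w\rangle=-\frac\varepsilon\ell\big\langle(Dw-DU(x))\cdot S\big\rangle\le c\langle|Dw-DU(x)|^r\rangle+C(\varepsilon/\ell)^{r'} .$$
Since $(\varepsilon/\ell)^{r'}=\ell$, averaging (1.1) proves (3.1).

**The case $n=1$.** Here $\ell=\delta$ and we take $U=w$. It suffices to show that $\varepsilon w''\le K\delta$ on $\{d>2\delta\}$ for some $K\ge2\operatorname{Lip}f$.

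Suppose this fails at $x_0$. After a reflection we may assume $w'(x_0)\ge0$. Put $\zeta=w'-w'(x_0)$. On $[x_0,x_0+\delta]$, as long as $w''>0$, both $w$ and $w'$ increase, and so
$$\varepsilon\zeta'=w+|w'|^p-f\ge\zeta^p+K\delta/2 .$$
This inequality therefore persists on the whole interval. It gives
$$\delta\le\varepsilon\int_0^\infty\frac{ds}{s^p+K\delta/2}=CK^{-1/q}\delta,$$
which is false for large $K$.

**Conclusion.** The map $\Psi(x)=x+3\ell N(x)$ sends $\overline\Omega$ into $\{d>2\ell\}$, and $D\Psi=I+O(\ell)$. So $\hat U=U\circ\Psi$ satisfies $\hat U+|D\hat U|^p\le f+C\ell$ on $\overline\Omega$. Integrating along an optimal path gives $\hat U\le u+C\ell$.

Finally, integrating Lemma 2.1 along the segment from $x$ to $\Psi(x)$ gives
$$w(x)\le w(\Psi(x))+C\ell+CB_\varepsilon(d(x))\le u(x)+C\ell+CB_\varepsilon(d(x)).\qquad∎$$

## 4. The lower bound in Theorem 1

The next lemma applies in either of two settings:

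* $\mathcal D=\mathbb R^n$, all the given functions are periodic, and $v\in C^2$;
* $\mathcal D=\Omega$, $p\le2$, and $v=u^\varepsilon+\text{const}$.

The second setting and the potential $V$ are needed only for Theorem 2.

**Lemma 4.1.** Let $U,G$ be Lipschitz on $\overline{\mathcal D}$, with
$$\delta\le G\le K,\qquad \operatorname{Lip}G\le K,\qquad |DU|^p\le G\ \text{ a.e.}$$
Put $k=pG^{1-2/p}$ and $h=U-v$. Let $V\le G$ be bounded, and assume
$$\int V\psi^2\le2\varepsilon^2\int k^{-1}|D\psi|^2\quad\text{for all }\psi\in H_0^1(\mathcal D). \tag{4.1}$$
Suppose that, for some $\omega\in[1,p]$,
$$\omega h\le\tfrac k2\big(|Dv|^2-|DU|^2\big)-\varepsilon\Delta v+V\quad\text{a.e.} \tag{4.2}$$
Then $\sup h\le C\delta\,(\delta/\min G)^{1/(2q)}$, where $C=C(K,p,\mathcal D)$.

*Proof.* The function $h$ attains its maximum $M$ at some $x_0\in\mathcal D$. We may assume $M>0$. Set
$$G_0=G(x_0),\quad k_0=k(x_0),\quad s_0=G_0^{1/p},\quad R=\frac{G_0}{2K},\quad \mathcal P=\Big(\frac{G_0}\delta\Big)^{1+1/q}\ge1,\quad \rho=\frac R{2\mathcal P}.$$
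Let $B=B_R(x_0)$. On $B\cap\mathcal D$ we have $G\simeq G_0$, $k\simeq k_0$, $|Dk|\le Ck_0/R$ and $|U-U(x_0)|\le Cs_0|x-x_0|$. The definitions give
$$k_0s_0^2\simeq G_0,\qquad \rho\simeq\frac\varepsilon{k_0s_0},\qquad \frac\varepsilon{k_0}+\frac{\varepsilon s_0}R+\frac{\varepsilon^2}{k_0R^2}\le C\frac{G_0}{\mathcal P}. \tag{4.3}$$

*Step 1: $h$ is close to $M$ on a set of volume at least $c\rho^n$.* Let $k_1=\sup_{B\cap\mathcal D}k$ and $W=\exp(k_1(v(x_0)-v)/\varepsilon)$. On $B_\rho(x_0)\cap\mathcal D$,
$$v(x_0)-v=h-M+O(\varepsilon/k_0).$$
Hence $W\le C$ there, and $M-h\le C\varepsilon/k_0$ on the subset $O$ where $W>1/2$. On $O$, (4.2) and (4.3) give
$$\Delta W=\frac{k_1W}{\varepsilon^2}\big(k_1|Dv|^2-\varepsilon\Delta v\big)\ge\frac{k_1W}{\varepsilon^2}(\omega h-V)\ge-\frac{Ck_0G_0}{\varepsilon^2}\ge-\frac C{\rho^2}.$$
Also $W\to0$ at $\partial\mathcal D$. So $(W-\frac12)_+$, extended by zero, has Laplacian at least $-C\rho^{-2}$ in $B_\rho(x_0)$. It is bounded and equals $1/2$ at $x_0$. The mean value inequality on $B_{c\rho}(x_0)$, with $c$ small, yields $|O|\ge c\rho^n$.

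*Step 2: the density.* On $B\cap\mathcal D$ put
$$\Theta=\frac{k(M-h)}\varepsilon+\frac1{1-|x-x_0|^2/R^2},\qquad m=e^{-\Theta},$$
and put $m=0$ elsewhere. Step 1 gives $\int m\ge c|B|\mathcal P^{-n}$. For any $T\geq 0$ we have $\int\Theta^4m\le T^4\int m+Ce^{-T/2}|B|$. Taking $T=2n\log\mathcal P$ gives
$$\int\Theta^4m\le C\log^4(e\mathcal P)\int m. \tag{4.4}$$
Differentiating $m$, we find
$$\varepsilon Dm=(kDh+\Xi)m,\qquad |\Xi|\le C\varepsilon\Theta^2/R .$$

If $\mathcal D=\Omega$, then (F1) shows that $m\le C_\varepsilon d^{3/2}$ for $p=2$, and that $m$ decays faster than every power of $d$ for $p<2$. With Lemma 2.1 and (1.1), this gives
$$\int(d^{-2}+|Dv|^2+|\Delta v|)\,m<\infty .$$
As in [Sa], cutting off on $\{\tau<d<2\tau\}$ and letting $\tau\to0$ shows that $\psi=\sqrt m\in H_0^1(\Omega)$ and $-\int m\Delta v=\int Dm\cdot Dv$. In the periodic setting these facts are immediate.

*Step 3: testing.* Integrate (4.2) against $m$ and complete the square:
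$$\begin{aligned}\omega\int hm&\le\int\Big(-\frac k2|Dh|^2+Dv\cdot\Xi+V\Big)m\\ &=\int\Big(V\psi^2-\frac{2\varepsilon^2}k|D\psi|^2\Big)+\int\Big(DU\cdot\Xi+\frac{|\Xi|^2}{2k}\Big)m .\end{aligned}$$
The first integral in the last line is nonpositive by (4.1). Also $M-h\le C\varepsilon\Theta/k_0$. By (4.3) and (4.4),
$$M\le C\frac{G_0}{\mathcal P}\log^4(e\mathcal P)=C\delta\Big(\frac\delta{G_0}\Big)^{1/q}\log^4(e\mathcal P)\le C\delta\Big(\frac\delta{G_0}\Big)^{1/(2q)}.\qquad∎$$

**Proof of the lower bound.** The functions $\tilde u,\tilde f$ of Lemma 2.2 are constant outside a compact set. Periodize them from a large cube, obtaining $U$ and $F$. Put $G=F-U+\delta$ and $k=pG^{1-2/p}$. Let $v\in C^2$ be a periodic solution of
$$p(v-U)+\tfrac k2\big(|Dv|^2-G^{2/p}\big)-\varepsilon\Delta v=0. \tag{4.5}$$
Such a solution exists by the classical sub- and supersolution method (see [AC]). The coefficients are Lipschitz, the growth in $Dv$ is quadratic, and large negative and positive constants are ordered sub- and supersolutions.

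Lemma 4.1 with $V=0$ and $\omega=p$ gives
$$h=U-v\le C\delta .$$

*The case $p\le2$.* Concavity of $t\mapsto t^{p/2}$ gives
$$|\xi|^p\le G+\tfrac k2\big(|\xi|^2-G^{2/p}\big). \tag{4.6}$$
Hence $v+|Dv|^p-\varepsilon\Delta v\le v+G+ph\le F+C\delta$. By (2.1), $u^\varepsilon\ge v-C\delta\ge u-C\delta$.

*The case $p>2$.* Now let $\langle\cdot\rangle$ denote averaging with $\varrho$ on $B_{c\delta}(x)$, where $c$ is so small that $|G-G(x)|\le\delta/2$ on this ball. Put $\bar v=\langle v\rangle$. At the point $x$, set
$$t=G^{-2/p}\langle|Dv|^2\rangle,\qquad E=\varepsilon\Delta\bar v,\qquad H=\langle h\rangle\le C\delta .$$
Integration by parts, (3.2) and the bound $\delta\le G$ give
$$|E|\le C\delta^{1/q}G^{1/p}\sqrt t\le C\sqrt{G\delta t}.$$
The average of (4.5) reads $\langle\frac k2|Dv|^2\rangle-\frac p2\langle G\rangle=E+pH$. It implies $t\le C(1+\sqrt t)$, so $t\le C$. The relative variation of $k$ on the ball is $O(\delta/G)$, and therefore
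$$\tfrac p2G(t-1)=E+pH+O(\delta). \tag{4.7}$$
We claim that
$$G(t^{p/2}-1)\le E+H+C\delta. \tag{4.8}$$

If $G(1-t)\ge4|E|$, then $t\le1$, and (4.7) gives
$$E+H+C\delta\ge\tfrac12G(t-1)-2|E|\ge G(t-1)\ge G(t^{p/2}-1).$$
Otherwise $-4|E|\le G(t-1)\le|E|+C\delta$, so $G(t-1)^2\le C\delta$. Since $t$ is bounded, Taylor expansion at $t=1$ and (4.7) give
$$G(t^{p/2}-1)\le E+pH+C\delta\le E+H+C\delta.$$
This proves (4.8).

Jensen's inequality gives $|D\bar v|^p\le Gt^{p/2}$. Hence
$$\bar v+|D\bar v|^p-\varepsilon\Delta\bar v\le\langle U\rangle+G+C\delta\le F+C\delta .$$
By (2.1), $u^\varepsilon\ge\bar v-C\delta\ge u-C\delta$. This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Now $q\ge2$ and $\ell=\varepsilon^{2/3}$. Fix $x\in\Omega$, and choose $N$ with $N(x)=0$. By Lemma 2.3(a), optimal paths satisfy $p^{1-q}|\dot\gamma|^{q-2}=\sigma(\gamma)$.

### 5.1. The multiplier is a function of position

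By Lemma 2.3, the set of all optimal paths, with arbitrary starting points, is compact in $C^1_{\rm loc}$. Choose $t_0>0$ such that no path in $\mathcal O(x)$ reaches $\partial\Omega$ before time $t_0$.

Two optimal paths that meet at time $t_0$ can be spliced there. The result is optimal and hence $C^1$, so their velocities agree. The compact set of all pairs $(\gamma(t_0),\dot\gamma(t_0))$ is therefore the graph of a continuous function.

Time shifts of optimal paths are optimal. By Lemma 2.3(b) and Tietze's theorem, there is a continuous $\lambda\ge0$ on $\overline\Omega$ such that
$$\mu_\gamma=\lambda(\gamma)\mathbf 1_Z\quad\text{a.e., for every }\gamma\in\mathcal O(x).$$
Put $\alpha_*=(2\sigma\lambda^2)^{1/3}$. Then
$$\mathcal A(\gamma)=\int_Ze^{-t}\alpha_*(\gamma)\,dt=\sup_{\tau>0}\int_0^\infty e^{-t}\mu_\gamma\frac{\alpha_*(\gamma)}{\lambda(\gamma)+\tau}\,dt .$$
By (2.2), $\mu_\gamma=(P+Df-\dot P)\cdot N$ depends weak-$*$ continuously on $\gamma$. So $\mathcal A$ is lower semicontinuous and attains its minimum on $\mathcal O(x)$.

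### 5.2. The upper limit

Fix $\gamma\in\mathcal O(x)$ and $T,\tau>0$.

*The profile.* Take $\varphi\in C_c^1(0,\infty)$ with $\int\varphi^2=1$ and $\int|\varphi'/\varphi|^q\varphi^2<\infty$. Put
$$\bar y=\int y\varphi^2\,dy,\qquad \mathcal E(\varphi)=\|\varphi'\|_2^2+\bar y.$$
We can make $\mathcal E(\varphi)$ arbitrarily close to $a_1$ by normalizing $\zeta^q\mathrm{Ai}(\cdot-a_1)$ for suitable smooth cutoffs $\zeta$. For $z=(z_1,z')\in\mathbb R\times\mathbb R^{n-1}$, define the probability density
$$m(z)=c\,\varphi(z_1)^2(1-|z'|^2)_+^{2q}.$$
Then $S=D\log m$ belongs to $L^q(m)$, and $\int Sm=0$.

*Transport along $\gamma$.* Choose a Lipschitz unit vector $\nu(t)$ on $[0,T]$ that equals $N(\gamma(t))$ on a neighbourhood of $Z\cap[0,T]$. This is possible because the neighbourhood can be taken to be a finite union of intervals, and $\mathbb S^{n-1}$ is connected. Solving $\dot Q=(\dot\nu\nu^T-\nu\dot\nu^T)Q$ gives Lipschitz orthogonal matrices $Q(t)$ with $Qe_1=\nu$.

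Let $b,r$ be smooth positive functions on $[0,T]$, equal to $\tau$ at both endpoints. Set
$$A=Q\operatorname{diag}(b,r,\dots,r),\qquad X_t(z)=\gamma(t)+\ell A(t)z .$$
For $t$ near $Z$ we have $d(X_t(z))=d(\gamma(t))+\ell bz_1+O(\ell^2)$. Thus, for small $\varepsilon$, we have $d(X_t(z))\ge c\ell$ for all $t\le T$ and $z\in\operatorname{supp}m$.

Let $I(t)=\int u^\varepsilon(X_t(z))m(z)\,dz$. Use (1.1), integrate by parts, and recall that $\varepsilon/\ell=\ell^{1/2}$. Since $-|\xi|^p-\xi\cdot v\le L(v)$, we obtain
$$I-\dot I\le\int\Big[f(X_t)+L\big(\dot\gamma+\ell^{1/2}A^{-T}S+\ell\dot Az\big)\Big]m\,dz .$$

*Expansion.* Put $\phi=\bar yb\nu$ and $\kappa=D^2L(\dot\gamma)\nu\cdot\nu$. In the Taylor expansion of the right side, the term of order $\ell^{1/2}$ vanishes because $\int Sm=0$. The mixed normal–tangential terms vanish because $m$ is a product. Hence
$$I-\dot I\le L(\dot\gamma)+f(\gamma)+\ell\Big[P\cdot\dot\phi+Df\cdot\phi+\frac{2\kappa\|\varphi'\|_2^2}{b^2}+\frac C{r^2}\Big]+o(\ell).$$
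The remainder is controlled by dominated convergence, since $|D^2L(v)|\le C|v|^{q-2}$ and $S\in L^q(m)$.

Lemma 2.1 gives $I(0)\ge u^\varepsilon(x)-C_\varphi\tau\ell$. Theorem 1 gives $I(T)\le u(\gamma(T))+(C+C_\varphi\tau)\ell$. Multiply the differential inequality by $e^{-t}$ and integrate over $[0,T]$. Using (2.2) and the optimality of $\gamma$, we get
$$\limsup_{\varepsilon\to0}\frac{u^\varepsilon(x)-u(x)}\ell\le\int_0^Te^{-t}\Big[\mu_\gamma\bar yb+\frac{2\kappa\|\varphi'\|_2^2}{b^2}+\frac C{r^2}\Big]dt+C_\varphi\tau+Ce^{-T}.$$
The constants do not depend on $b,r,\tau,T$.

Let $b$ and $r$ converge a.e., with uniform positive upper and lower bounds, to $\big((2\kappa+\tau)/(\mu_\gamma+\tau)\big)^{1/3}$ and $1/\tau$ respectively. In the limit the bracket is at most
$$\mathcal E(\varphi)\big((2\kappa+\tau)(\mu_\gamma+\tau)^2\big)^{1/3}+C\tau^2 .$$
On $Z$ we have $\dot\gamma\perp\nu$, so $\kappa=\sigma(\gamma)$. Off $Z$ we have $\mu_\gamma=0$. Let $\tau\to0$, then $T\to\infty$, and then $\mathcal E(\varphi)\to a_1$. The upper limit is at most $a_1\mathcal A(\gamma)$.

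### 5.3. The lower limit

We replace the viscosity by a potential concentrated in a boundary layer. Fix $a\in(0,a_1)$ and $\tau>0$.

*Step 1: a one-dimensional inequality.* For small $\theta>0$, the function $\chi(y)=\mathrm{Ai}(y-a)+\theta\,\mathrm{Bi}(y-a)$ is positive on $[0,\infty)$. Choose $Y>a$ with $\chi'(Y)>0$, and set
$$\mathcal W(y)=(a-y)\min\{1,(Y+1-y)_+\}.$$
This function is Lipschitz, vanishes for $y\ge Y+1$, and satisfies $\mathcal W(y)\ge a-y$.

Redefine $\chi$ beyond $Y$ by continuing it as a solution of $-\chi''=\mathcal W\chi$. Since $\mathcal W\le0$ there, $\chi$ remains positive and increasing. For $R\ge Y$ and $\psi\in H^1(0,R)$ with $\psi(0)=0$, Jacobi's identity gives
$$\int_0^R(\psi'^2-\mathcal W\psi^2)=\int_0^R\chi^2\big((\psi/\chi)'\big)^2+\frac{\chi'(R)}{\chi(R)}\psi(R)^2\ge0. \tag{5.1}$$

*Step 2: the potential.* Choose a Lipschitz function $\alpha\ge0$ on $\partial\Omega$ with $\alpha\ge\alpha_*-\tau$ everywhere and $\alpha<\alpha_*$ on $\operatorname{supp}\alpha$. On this support $\sigma$ and $\lambda$ are positive. Approximating $(2\sigma/\lambda)^{1/3}$ there, we find a Lipschitz $b>0$ on $\partial\Omega$ with
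$$\alpha b^2<2\sigma,\qquad \alpha/b<\lambda\qquad\text{on }\operatorname{supp}\alpha. \tag{5.2}$$
Let $Y_1=(Y+1)\max b$. Define
$$V=\ell\,(\alpha\circ\pi)\,\mathcal W\Big(\frac d{\ell\,(b\circ\pi)}\Big)\quad\text{on }\{0\le d<Y_1\ell\},$$
and $V=0$ elsewhere. Then $V=O(\ell)$, and $V$ is Lipschitz uniformly in $\varepsilon$.

Let $U$ be the inviscid state-constraint solution with data $f+V$. It is uniformly Lipschitz, and $U=u+O(\ell)$. We claim that
$$u^\varepsilon\ge U-o(\ell). \tag{5.3}$$
We apply Lemma 4.1 in $\Omega$ with $\omega=1$ and the following choices.

* If $p<2$, take $G=f+V-U+\delta$ and $v=u^\varepsilon+\delta$. Then $h=V-G+|Dv|^p-\varepsilon\Delta v$, and (4.6) gives (4.2). Also $V\le G$ for small $\varepsilon$, because $f-u>0$ on $\operatorname{supp}\alpha$.
* If $p=2$, take $G$ to be a large constant and $v=u^\varepsilon$. Then $k=2$, and (4.2) holds with equality.

It remains to check (4.1). In both cases $1/k\to\sigma$ uniformly. On the inward normal segment of length $Y_1\ell$ from a point of $\operatorname{supp}\alpha$, (5.1) and $\ell^3=\varepsilon^2$ give
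$$\int V\psi^2\,ds\le\varepsilon^2\alpha b^2\int(\partial_s\psi)^2\,ds .$$
The Jacobian of normal coordinates is $1+O(\ell)$. By the Poincaré inequality on the segment, inserting the Jacobian on both sides only replaces $\alpha b^2$ by $\alpha b^2+O(\ell)$. The strict inequality in (5.2) then gives (4.1) for small $\varepsilon$.

Lemma 4.1 now yields $U-u^\varepsilon\le C\delta$ if $p<2$, and $U-u^\varepsilon\le C\delta^{5/4}$ if $p=2$. Both bounds are $o(\ell)$, which proves (5.3).

*Step 3: the deterministic estimate.* Take a sequence $\varepsilon\to0$ realizing the lower limit, and let $\gamma_\varepsilon$ be optimal for $U(x)$. These paths have uniformly bounded speed, by Lemma 2.3(a) applied to $f+V$. Also $J(\gamma_\varepsilon)\to u(x)$.

By lower semicontinuity of $J$, a subsequence converges locally uniformly to some $\gamma\in\mathcal O(x)$. The velocities converge weakly in $L^q(e^{-t}dt)$, and their norms converge. Hence they converge strongly, and a.e. along a further subsequence. Let $Z$ be the contact set of $\gamma$.

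Push $\gamma_\varepsilon$ towards the boundary by setting
$$y_\varepsilon=\min\{d(\gamma_\varepsilon)/\ell,\,Y_1\},\qquad \eta_\varepsilon=\gamma_\varepsilon-\ell y_\varepsilon N(\gamma_\varepsilon).$$
The path $\eta_\varepsilon$ starts at $x$ and stays in $\overline\Omega$. Its velocity is
$$\dot\eta_\varepsilon=v_\varepsilon-\ell y_\varepsilon DN\,\dot\gamma_\varepsilon,\qquad v_\varepsilon=\dot\gamma_\varepsilon-\mathbf 1_{\{y_\varepsilon<Y_1\}}(\dot\gamma_\varepsilon\cdot N)N .$$
We have $|v_\varepsilon|\le|\dot\gamma_\varepsilon|$. Also $v_\varepsilon\to\dot\gamma$ a.e., because $\dot\gamma\cdot N=0$ on $Z$ and the indicator eventually vanishes off $Z$. Taylor expansion and dominated convergence give
$$u(x)\le J(\eta_\varepsilon)\le J(\gamma_\varepsilon)-\ell\int_0^\infty e^{-t}y_\varepsilon\Lambda_\gamma\,dt+o(\ell).$$

At each $t\notin Z$, eventually $y_\varepsilon=Y_1$ and $V(\gamma_\varepsilon)=0$. By (2.3), the part of the last integral over $Z^c$ tends to zero. Since $U(x)=J(\gamma_\varepsilon)+\int e^{-t}V(\gamma_\varepsilon)\,dt$, we obtain
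$$\frac{U(x)-u(x)}\ell\ge\int_Ze^{-t}\Big[\lambda(\gamma)y_\varepsilon+\frac{V(\gamma_\varepsilon)}\ell\Big]dt-o(1).$$

For $t\in Z$ and small $\varepsilon$, we have $V(\gamma_\varepsilon)/\ell\ge\alpha\,(a-y_\varepsilon/b)$, with $\alpha,b$ evaluated at $\pi(\gamma_\varepsilon)$. If $y_\varepsilon<Y_1$, this follows from $\mathcal W(y)\ge a-y$. If $y_\varepsilon=Y_1$, it follows from $V=0$ and $Y_1/b>a$.

By (5.2), the lower limit of the bracket is therefore at least $a\alpha(\gamma)$. The bracket is bounded, so Fatou's lemma and (5.3) give
$$\liminf_{\varepsilon\to0}\frac{u^\varepsilon(x)-u(x)}\ell\ge a\int_Ze^{-t}\alpha(\gamma)\,dt\ge a\Big(\min_{\mathcal O(x)}\mathcal A-\tau\Big).$$
Letting $\tau\to0$ and $a\to a_1$ completes the proof. ∎

## 6. Proof of Theorem 3

**The exponent $2/3$.** Let $n\ge2$ and $p\le2$. For all but countably many unit vectors $\mathbf e$, the set $\Sigma=\{y\in\partial\Omega:N(y)=\mathbf e\}$ has zero surface measure. Fix such a vector and let $f(y)=\mathbf e\cdot y$. Take $x\in\Omega$ outside the null set $\Sigma+\mathbb R\mathbf e$. By Theorem 2, it suffices to show that $\mathcal A(\gamma)>0$ for every $\gamma\in\mathcal O(x)$.

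Suppose $\mathcal A(\gamma)=0$. Let $t_*\in[0,\infty]$ be the first time at which $(f-u)(\gamma)=0$. Before $t_*$ we have $\sigma(\gamma)>0$, so $\mu_\gamma=0$ and $\dot P=P+\mathbf e$.

If $t_*=\infty$, boundedness forces $P\equiv-\mathbf e$. Then $\gamma$ leaves $\overline\Omega$, which is impossible.

If $t_*<\infty$, then $P(t_*)=0$, so $\gamma$ moves parallel to $\mathbf e$ on $[0,t_*]$. The constant path at $\gamma(t_*)$ is optimal, because $u=f$ at that point. For this path (2.2) reads $\mathbf e=\mu N$, so $\gamma(t_*)\in\Sigma$. This contradicts the choice of $x$.

**The exponent $p/(2p-1)$.** This example works for all $n$ and $p$. Translate $\Omega$ so that $\Omega\subset\{x_1>0\}$ and $0\in\partial\Omega$, and let $f=x_1$. Define $s(t)\in[0,1)$ and $u_0(t)$ for $t\ge0$ by
$$t=\int_0^{s(t)}\frac{p\,r^{p-1}}{1-r}\,dr,\qquad u_0(t)=\int_0^ts .$$
Then $u_0+(u_0')^p=t$, and $u_0$ is convex. For small $t>0$,
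$$u_0''=\frac{1-s}{p\,s^{p-1}}\ge\frac{t^{-1/q}}{2p}. \tag{6.1}$$

Let $c=1/(4p)$ and $v(x)=u_0(|x_1-c\delta|)+c\delta$. This function is convex and $C^1$.

* For $x_1>c\delta$, we have $v+|Dv|^p=x_1$ and $\Delta v\ge0$.
* For $0<x_1<c\delta$, (6.1) gives $v+|Dv|^p\le2c\delta\le\varepsilon\Delta v$.

So $v$ is a subsolution of (1.1) away from the hyperplane $\{x_1=c\delta\}$.

A minimum point of $u^\varepsilon-v$ is interior, by (F1) applied to the tangent plane of $v$ at that point. It does not lie on the hyperplane, since by (6.1) no $C^2$ function touches $v$ from above there. Comparing the equations at the minimum point gives $u^\varepsilon\ge v$.

Fix $t>0$ so small that $(0,t]e_1\subset\Omega$. The path $ye_1$ with $y(0)=t$ and $\dot y=-p\,s(y)^{p-1}$, stopped at the origin, has cost $u_0(t)$. Thus $u(te_1)\le u_0(t)$. For small $\varepsilon$, it follows that
$$u^\varepsilon(te_1)-u(te_1)\ge c\delta+u_0(t-c\delta)-u_0(t)\ge c\,(1-s(t))\,\varepsilon^{p/(2p-1)} .\qquad∎$$
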